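\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem*{theo}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\theoremstyle{definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}
\newtheorem*{nota}{Notation}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cV}{\mathcal{V}}

\title[Generic singularities of Springer components]{Generic singularities of components of Springer fibers\\ in the height-two case}
\author{Claude}
\date{Autonomous unpublished manuscript}

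\begin{document}

\begin{abstract}
Let $u$ be a nilpotent element of height two in a simple Lie algebra of type $A$, $D$ or $E$. We locate the singular locus of every component of the Springer fiber $\cB_u$. We then prove that the generic singularities of these components are exactly the cones over the homogeneous Legendrian varieties $\PP^1\times Q^{2k-2}$, $\mathrm{Gr}(3,6)$, $\mathbb{S}_6$ and $E_7/P_7$. In type $A$, only the first family occurs.
\end{abstract}

\maketitle

Let $\fg$ be a complex simple Lie algebra of type $A$, $D$ or $E$, and let $u\in\fg$ be nilpotent. The Borel subalgebras containing $u$ form a projective variety $\cB_u$, the \emph{Springer fiber} over $u$. Its irreducible components may be singular \cite{Vargas}. One would like to know which components are singular, where they are singular, and what their singularities are. By a \emph{generic singularity} we mean the transverse singularity at a general point of an irreducible component of the singular locus.

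\medskip

Most is known when $u\neq0$ has \emph{height two}, that is, $(\mathrm{ad}\,u)^3=0$. For $\fg=\mathfrak{sl}_n$ this is the two-column case $u^2=0$. There, the singular components were determined by Fresse \cite{F1} and by Fresse and Melnikov \cite{FM}, and their singular loci by Fresse \cite{F2} and by Mansour and Melnikov \cite{MM}. The components are normal with rational singularities. This is due to Perrin and Smirnov \cite{PS} in the two-column case, and to Bender and Perrin \cite{BP} for height two in all simply laced types. These results do not identify the singularities. In this article we classify the generic ones, by one argument for all simply laced types. For Schubert varieties, classifications of this kind were obtained by Brion and Polo \cite{BrionPolo}, Manivel \cite{Manivel} and Cortez \cite{Cortez}.

\medskip

In section 1, we replace a component by the corresponding orbital variety, and we realize each generic singularity as a Lagrangian subvariety $Y$ of a symplectic vector space, stable under a torus.

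\medskip

In section 2, we attach to $Y$ a graph, whose vertices are the invariant curves of $Y$. The use of such curves and of fixed loci of subtori follows \cite{Brion}, \cite{CK} and \cite{F1}. The two properties of the graph that we need are modeled on Maurer's interval and positioning conditions for basis graphs of matroids \cite{Maurer}. They allow us, in section 3, to find symmetries of $Y$ which are not visible on the Springer fiber, and to obtain the following

\begin{theo}
Suppose that $u$ has height two. Every generic singularity of a component of $\cB_u$ is the vertex of the affine cone over one of the varieties
\[
\PP^1\times Q^{2k-2}\subset\PP^{4k-1}\ \ (k\geq2),\qquad
\mathrm{Gr}(3,6)\subset\PP^{19},\qquad
\mathbb{S}_6\subset\PP^{31},\qquad
E_7/P_7\subset\PP^{55}.
\]
All of them occur. Those which occur in type $A$ are exactly the $\PP^1\times Q^{2k-2}$.
\end{theo}

The complete statement, Theorem \ref{main}, also gives the singular locus. We make no claim for non-simply laced types or for elements of larger height.

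\begin{nota}
We write $Q^m$ for the smooth quadric of dimension $m$ and $\mathbb{S}_6$ for the spinor variety of dimension $15$. Let $G$ be the adjoint group of $\fg$, let $T\subset B$ be a maximal torus and a Borel subgroup, and let $\fn$ be the nilradical of $\fb=\mathrm{Lie}\,B$. Roots have square length $2$, and $e_\mu$ is a root vector for the root $\mu$. The rational span of a set of weights is denoted by $\langle\,\cdot\,\rangle$.
\end{nota}

\section{Orbital varieties and their transverse slices}

\subsection{Components of $\cB_u$ and orbital varieties}
\label{orbital}

Let $u$ have height two. The orbit $\cO=G\cdot u$ carries the Kirillov--Kostant symplectic form. The irreducible components of $\cO\cap\fn$ are called \emph{orbital varieties}. We use three known results, taken respectively from \cite[Theorem 3.3.7]{CG}, \cite{GMP} and \cite{BP}.

\begin{theo}
(i) Every orbital variety is Lagrangian in $\cO$. \\
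(ii) There are finitely many $B$-orbits in $\cO$. Each contains an element $\sum_{\sigma\in\Sigma}e_\sigma$, where $\Sigma$ is a set of pairwise orthogonal roots. \\
(iii) The closure in $\cO$ of any $B$-orbit is normal. In particular, orbital varieties are normal.
\end{theo}

Consider the smooth maps $g\mapsto g\cdot\fb$ and $g\mapsto g^{-1}\cdot u$ on $G$. The inverse images of $\cB_u$ and of $\cO\cap\fn$ coincide. The inverse image of an orbital variety is normal, so its irreducible components are disjoint. Each component $\cK$ of $\cB_u$ is therefore related to an orbital variety $\cV$ by smooth surjective maps $\cK\leftarrow\widetilde{\cK}\rightarrow\cV$. The singular loci of $\cK$ and $\cV$ correspond to each other, and their generic singularities are the same. We will work with $\cV$.

\subsection{The weights attached to a $B$-orbit}
\label{weights}

Fix $x=\sum_{\sigma\in\Sigma}e_\sigma\in\cO\cap\fn$ as in (ii). The subspace $[\fb,x]$ of $T_x\cO=[\fg,x]$ is isotropic, with orthogonal $[\fg,x]\cap\fn$. Thus
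\[W=([\fg,x]\cap\fn)/[\fb,x]\]
is a symplectic space of dimension $2d$, where $d=\frac12\dim\cO-\dim Bx$.

Let $T\times\CC^*$ act on $\fg$ by $(t,c)\cdot y=c\,\mathrm{Ad}(t)y$, and let $\delta$ be the character $(t,c)\mapsto c$. This action preserves every orbital variety and multiplies the symplectic form by $\delta$. Let $S$ be the stabilizer of $x$, let $\Lambda$ be its character group, and let $E\subset\Lambda$ be the set of weights of $W$. The symplectic form pairs the weight $\alpha$ with the weight
\[\alpha^*=\delta-\alpha.\]
Write $\dot\alpha$ for the class of $\alpha$ in $\Lambda/\ZZ\delta$.

\begin{lemma}
\label{lem_weights}
The group $S$ is a torus, and the following hold. \\
(a) Some linear form $\theta:\Lambda\to\QQ$ is positive on $E$. \\
(b) The weight spaces $W_\alpha$ are lines. The classes $\dot\alpha$ are nonzero, and $\dot\alpha,\dot\beta$ are proportional only if $\beta\in\{\alpha,\alpha^*\}$. \\
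(c) The group $\Lambda/\ZZ\delta$ is torsion free. Any set of classes $\dot\alpha$ of rank at most $3$ is linearly isomorphic to a subset of a simply laced root system. \\
(d) Each $W_\alpha$ is represented by a weight vector $\nu_\alpha$ such that $x+\CC\nu_\alpha\subset\cO\cap\fn$.
\end{lemma}

\begin{proof}
The sum $h$ of the coroots of $\Sigma$ is the neutral element of an $\mathfrak{sl}_2$-triple for $x$, so the eigenvalues of $\mathrm{ad}\,h$ are at most $2$. Let $\mu\notin\pm\Sigma$ be a root. Applying reflections in elements of $\Sigma$, we can make it \emph{dominant}, meaning that $(\mu,\sigma)\in\{0,1\}$ for all $\sigma\in\Sigma$. Since $\mu(h)\leq2$, we find:
\[
\mbox{a root is non-orthogonal to at most two elements of $\Sigma$.}\leqno(*)
\]
The projection $\dot\mu$ of $\mu$ on $\Sigma^\perp$ thus has square length $2$, $3/2$ or $1$. In particular, $\pm\Sigma$ are the only roots in $\langle\Sigma\rangle$. Hence $\Sigma$ is part of a system of simple roots. It follows that $S$, which is the intersection of the kernels of the $\sigma+\delta$, is a torus, and that $\Lambda/\ZZ\delta$ is torsion free. We identify $\Lambda\otimes\QQ$ with $\Sigma^\perp\oplus\QQ\delta$; each $\sigma\in\Sigma$ restricts to $-\delta$.

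Two distinct dominant roots $\mu,\mu'$ cannot have the same projection. Otherwise $(\mu,\mu')>0$, so $\mu-\mu'$ would be a root $\pm\sigma$, although $|(\mu-\mu',\sigma)|\leq1$. The roots with a given nonzero projection therefore form a single orbit under the reflections in $\Sigma$.

Decompose $W$ according to these projections. The projection zero contributes nothing, since $e_\sigma\in[\fb,x]$. Neither do the roots orthogonal to $\Sigma$. Two cases remain, in which $\mu$ is dominant.

\smallskip
A) The orbit is $\{\mu,\mu-\sigma\}$. The corresponding part of $[\fg,x]$ is $\CC e_\mu$, of weight $\dot\mu+\delta/2$.

\smallskip
B) The orbit is $\{\mu,\mu-\sigma,\mu-\sigma',\mu-\sigma-\sigma'\}$. The corresponding part of $[\fg,x]$ is spanned by $e_\mu$, of weight $\dot\mu$, and by a vector $\nu$ of weight $\dot\mu+\delta$ which involves both $e_{\mu-\sigma}$ and $e_{\mu-\sigma'}$. If one of $\mu-\sigma$, $\mu-\sigma'$ is positive, then $e_\mu\in[\fb,x]$. If both are negative, then $\nu\notin\fn$, and their half sum $\dot\mu$ has negative height.

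\smallskip
Each orbit thus contributes at most a line to $W$. Two rational vectors of square lengths $3/2$ and $1$ are not proportional, whence (b). For (a), take $\theta(\delta)=1$, and let $\theta$ be a small negative multiple of the height on $\Sigma^\perp$. For (d), write $\nu_\alpha=[y,x]$ with $y$ a root vector from the orbit of $\mu$. No root has projection $2\dot\mu$, so $\exp(t\,\mathrm{ad}\,y)\,x=x+t\nu_\alpha$.

It remains to finish (c). Let $U\subset\Sigma^\perp$ have dimension at most $3$. The roots which project into $U$ form a root system containing $\Sigma$. Its irreducible factors have orthogonal projections, so it is enough to consider one factor $\Psi$. Put $\Sigma'=\Sigma\cap\Psi$; then $\mathrm{rank}\,\Psi-\#\Sigma'\leq3$. In type $E$, the orbits of height two have the Bala--Carter labels $A_1$, $2A_1$ and, in $E_7$, $(3A_1)''$ (see \cite{Panyushev}). Hence $\Psi$ is of type $A$ or $D$, and its roots can be written $\pm\epsilon_i\pm\epsilon_j$.

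Suppose that the elements of $\Sigma'$ have disjoint supports. Modulo $\Sigma'$, each $\epsilon_i$ becomes $\pm\epsilon'_a$ for a basis $(\epsilon'_a)$ of the quotient. The roots in cases A and B become vectors $\pm\epsilon'_a\pm\epsilon'_b$ with $a\neq b$, as required. If two supports meet, then $(*)$ forces $\Sigma'=\{\epsilon_1+\epsilon_2,\epsilon_1-\epsilon_2\}$, up to signs and numbering. We then get only the vectors $\pm\epsilon_j$ for $j\geq3$, which form a product of systems $A_1$.
\end{proof}

\subsection{The Lagrangian slice $Y$}

The next statement is an equivariant form of the splitting of Lagrangian singularities used by Givental \cite{Givental}.

\begin{proposition}
\label{slice}
Suppose that $Bx$ is dense in an irreducible component of the singular locus of an orbital variety $\cV$. There is an irreducible, closed, $S$-stable Lagrangian subvariety $Y\subset W$, whose singular locus is $\{0\}$, such that the formal germs $(\cV,x)$ and $([\fb,x]\times Y,0)$ are $S$-equivariantly isomorphic.
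\end{proposition}

\begin{proof}
Let $R$ be the completed local ring of $\cO$ at $x$, and let $I\subset R$ be the ideal of $\cV$. It is closed under the Poisson bracket. Suppose that $I$ contains an $S$-eigenvector $p$ with $dp\neq0$ at $x$. Choose an eigenvector $q$ vanishing at $x$ with $\{p,q\}=1$. As in the proof of Darboux's theorem, $R=R'[[p,q]]$, where $R'$ is the Poisson commutant of $p$ and $q$. The ideal $I$ contains $p$ and is stable under $\{p,\cdot\}=\partial/\partial q$. So it is generated by $p$ and $I\cap R'$, and we have split a line off $\cV$.

Repeat this $m=\dim(T_x\cV)^\perp$ times. The germ of $\cV$ becomes the product of $(T_x\cV)^\perp$ and of a Lagrangian germ in a formal symplectic disc with tangent space $T_x\cV/(T_x\cV)^\perp$. The singular locus of $\cV$ has dimension at least $m$ at $x$, so $m\leq\dim Bx$. On the other hand, $T_x\cV\subset[\fg,x]\cap\fn$ gives $[\fb,x]\subset(T_x\cV)^\perp$. These two inclusions are therefore equalities, and the Lagrangian germ has an isolated singularity.

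By the equivariant formal Darboux theorem, the disc is the completion of $W$. By Lemma \ref{lem_weights}(a), every $S$-eigenvector in $\CC[[W]]$ is a polynomial. Thus the germ is that of a closed $S$-stable subvariety $Y\subset W$. A one-parameter subgroup of $S$ contracts $Y$ to $0$. Hence $Y\setminus\{0\}$ is smooth, and $Y$ is irreducible because it is normal at $0$.
\end{proof}

\section{The graph of the slice}

From now on, $Y\subset W$ is as in Proposition \ref{slice}; its dimension is $d$. Let $z_\alpha$ be a coordinate on $W_\alpha$. For $A\subset E$, put $W_A=\bigoplus_{\alpha\in A}W_\alpha$.

\subsection{Axes and pieces}
\label{pieces}

By Lemma \ref{lem_weights}, the elements of $E$ are pairwise non-proportional. So the lines $W_\alpha$ are the only $S$-stable irreducible curves in $W$. We say that $\alpha$ is an \emph{axis} of a subvariety $X$ if $W_\alpha\subset X$, and we denote by $E_X$ the set of axes of $X$. A closed $S$-stable set of positive dimension has an axis, by Borel's fixed point theorem applied to its weighted projectivization.

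For a subspace $L\subset\Lambda\otimes\QQ$, let $Y^L=Y\cap W_{E\cap L}$. This is the fixed locus of a subtorus, so $Y^L\setminus\{0\}$ is smooth. We call \emph{pieces} of $Y^L$ its irreducible components of positive dimension. Two of them meet only at $0$.

Let $P$ be a plane spanned by two weights. If $\delta\in P$, then $E\cap P$ is a pair $\{\alpha,\alpha^*\}$. Otherwise $P$ injects modulo $\delta$, and Lemma \ref{lem_weights} shows that $E\cap P$ has two elements or is of the form $\{\alpha,\beta,\alpha+\beta\}$. In particular,
\begin{equation}
\label{midpoint}
\alpha+\beta=2\gamma\ \mbox{ with }\alpha,\beta,\gamma\in E\quad\Longrightarrow\quad\alpha=\beta=\gamma.
\end{equation}
It also follows that a piece of $Y^P$ is either a coordinate subspace or a surface
\begin{equation}
\label{surface}
z_{\alpha+\beta}=c\,z_\alpha z_\beta\quad\mbox{in }W_{\{\alpha,\beta,\alpha+\beta\}}.
\end{equation}
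Such a piece is smooth. The span of its axes is its tangent space at $0$, and the piece projects isomorphically onto this span.

Two distinct axes $\alpha,\beta$ of $Y$ are \emph{adjacent}, written $\alpha\sim\beta$, if they belong to the same piece of $Y^{\langle\alpha,\beta\rangle}$. Let $N(\alpha)$ be the set of neighbors of $\alpha$, and let $N[\alpha]=N(\alpha)\cup\{\alpha\}$. If $\alpha$ is an axis of a piece $X$ of $Y^L$, then its neighbors in $E_X$ are exactly its neighbors in $L$.

\begin{lemma}
\label{lem_graph}
Let $X$ be a piece of $Y^L$ (for instance $X=Y$). \\
(a) The graph $E_X$ is connected and regular of degree $\dim X-1$. For $\alpha\in E_X$, the projection $X\to W_{N[\alpha]\cap L}$ is \'etale along $W_\alpha\setminus\{0\}$. \\
(b) If this graph is complete, then the projection $X\to W_{E_X}$ is an isomorphism. \\
(c) Let a plane $P\subset L$ be the kernel of a linear form on $L$ which is nonnegative on $E\cap L$. Then any two axes of $X$ in $P$ are adjacent.
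\end{lemma}

\begin{proof}
(a) Let $p\in W_\alpha\setminus\{0\}$. Decomposing $T_pX$ under the stabilizer of $p$, we get
\[T_pX/W_\alpha=\bigoplus_P T_p(Y^P)/W_\alpha,\]
where $P$ runs over the planes of $L$ spanned by $\alpha$ and another weight. The description of the pieces of $Y^P$ gives the degree and the \'etale projection.

The $S$-fixed points of the weighted projectivization of $X$ are the axes. Any two of them lie on a connected curve. By Borel's theorem in the Chow variety, they lie on a connected $S$-stable curve. Each component of this curve comes from a two-dimensional orbit closure, which is contained in a piece of some $Y^P$. Hence the graph is connected.

(b) The fiber over $0$ has no axis, so it is $\{0\}$, and the projection is finite by the graded Nakayama lemma. It is onto, as $\dim X=\#E_X$. The inverse image of $W_\alpha$ is an $S$-stable curve, hence is $W_\alpha$ itself. By (a), the degree is one. A finite birational map onto a vector space is an isomorphism.

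(c) The form gives a one-parameter subgroup which retracts $X$ onto $X\cap Y^P$. So this set is irreducible.
\end{proof}

\begin{lemma}
\label{lem_pairs}
(a) For $\alpha\in E_Y$, the set $N[\alpha]$ contains exactly one element of each pair $\{\beta,\beta^*\}\subset E$. \\
(b) Suppose that $\delta\in L$, and let $X$ be a piece of $Y^L$ whose graph is not complete. Then $E_X=E\cap L$. In particular, $E_Y=E$.
\end{lemma}

\begin{proof}
(a) When $p\in W_\alpha$ tends to $0$, the space $T_pY=\sum_PT_p(Y^P)$ tends to $W_{N[\alpha]}$. This limit is Lagrangian.

(b) If $\beta\in E\cap L$ is not an axis of $X$, then $\beta^*\in N[\alpha]$ for every $\alpha\in E_X$. So $\beta^*$ is an axis of $X$ adjacent to all the others, and the regular graph $E_X$ is complete. Finally, the graph of $Y$ is not complete, by Lemma \ref{lem_graph}(b).
\end{proof}

\subsection{Squares}

\begin{proposition}
\label{square}
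Let $\alpha\neq\beta$ be non-adjacent, with a common neighbor $\gamma$. \\
(a) The space $L=\langle\alpha,\beta,\gamma\rangle$ has dimension $3$, and $N(\gamma)\cap L=\{\alpha,\beta\}$. \\
(b) The weight $\gamma'=\alpha+\beta-\gamma$ belongs to $E\setminus N[\gamma]$, and it is adjacent to $\alpha$ and $\beta$.
\end{proposition}

We then say that $\{\alpha,\beta\}$ and $\{\gamma,\gamma'\}$ are the \emph{diagonals} of a \emph{square}.

\begin{proof}
Let $X$ be the piece of $Y^L$ through $W_\gamma$. It has $\alpha$ and $\beta$ as axes, so $L$ is not a plane. The graph $E_X$ is not complete, and $\dim X\geq3$.

Assume first that $\delta\in L$. By Lemma \ref{lem_pairs}(a), $\dim X$ is the number of pairs $\{\eta,\eta^*\}$ in $E\cap L$. By Lemma \ref{lem_weights}(c), there are exactly three, and their classes form a system $A_2$. Choose $\alpha_1,\alpha_2,\alpha_3\in E\cap L$ whose sum lies in $\ZZ\delta$. Since $0<\theta(\alpha_i)<\theta(\delta)$, this sum is $\delta$ or $2\delta$. Replacing the $\alpha_i$ by the $\alpha_i^*$ if necessary, we may take it to be $\delta$. The six weights are then the $\alpha_i$ and the $\alpha_i+\alpha_j$. All are axes of $X$, by Lemma \ref{lem_pairs}(b). By Lemma \ref{lem_graph}(c), $\alpha_1$ has at least four neighbors in $E_X$, whereas the degree is $2$. This is a contradiction.

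Thus $\delta\notin L$. By Lemma \ref{lem_weights}, we may regard $E\cap L$ as a set of positive roots of a system $A_1^3$, $A_2\times A_1$ or $A_3$. Write $a_1,a_2,a_3,a_{12},a_{23},a_{123}$ for the positive roots of $A_3$.

Suppose that $\dim X\geq4$. Then $\#E_X\geq5$, so the type is $A_3$. Each vertex is non-adjacent to exactly $c=\#E_X-\dim X\geq1$ others. If $\#E_X=5$, then $c=1$, which is impossible by parity. So all six roots are axes. By Lemma \ref{lem_graph}(c), $a_2$ is adjacent to $a_1,a_3,a_{12},a_{23}$. Hence $c=1$, and $a_{123}$ is adjacent to all the other vertices except $a_2$. As $a_1,a_{23},a_{123}$ are coplanar, we get $a_1\sim a_{23}$. Lemma \ref{lem_graph}(c) also gives $a_1\sim a_{12}$ and $a_1\sim a_3$. So $a_1$ is adjacent to all the other vertices, again a contradiction.

Therefore $\dim X=3$, which proves (a). A general point of $X$ has nonzero coordinates $z_\alpha,z_\beta,z_\gamma$, so its $S$-orbit is dense in $X$. The axes of $X$ are the edges of the convex cone spanned by the weights of this point, and consecutive edges are adjacent. There are at least four edges. The only sets of at least four positive roots, none of which is a sum of others, occur in $A_3$. They are the terms of the two relations
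\[a_1+a_{23}=a_{12}+a_3,\qquad a_2+a_{123}=a_{12}+a_{23}.\]
In both cases the cone has four edges, and the two pairs of opposite weights have the same sum. This proves (b).
\end{proof}

\begin{lemma}
\label{lem_interval}
Let $\{\alpha,\beta\}$ and $\{\gamma,\gamma'\}$ be the diagonals of a square. Every common neighbor $\xi\notin\{\gamma,\gamma'\}$ of $\alpha$ and $\beta$ is adjacent to $\gamma$ and $\gamma'$.
\end{lemma}

\begin{proof}
Assume for instance that $\xi\not\sim\gamma$. By Proposition \ref{square}, the weights $\eta_1=\xi+\gamma-\alpha$ and $\eta_2=\xi+\gamma-\beta$ are common neighbors of $\xi$ and $\gamma$. Note that $\eta_1\neq\xi$ and $\eta_1\neq\beta$. Also $\eta_2\neq\gamma'$, since otherwise $\xi+\alpha=2\gamma'$. There are three cases.

\smallskip
A) $\xi\not\sim\gamma'$. Then $\eta_3=\xi+\gamma'-\beta\in E$ and $\eta_1+\eta_3=2\xi$, against (\ref{midpoint}).

\smallskip
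B) $\eta_2\sim\gamma'$. Then $\eta_3=\gamma+\gamma'-\eta_2\in E$ and $\eta_1+\eta_3=2\beta$, against (\ref{midpoint}).

\smallskip
C) $\xi\sim\gamma'$ and $\eta_2\not\sim\gamma'$. Then $\xi$ is a common neighbor of $\eta_2$ and $\gamma'$, so it is not adjacent to $\eta_2+\gamma'-\xi=\alpha$. This contradicts the hypothesis.
\end{proof}

\subsection{The functions $f_\xi$}

A function $f:E\to\ZZ$ is \emph{additive} if it has the same sum on the two diagonals of every square. For $\xi\in E$, define
\[
f_\xi(\xi)=0,\qquad f_\xi(\eta)=1\ \mbox{ and }\ f_\xi(\eta^*)=2\ \mbox{ for }\eta\in N(\xi),\qquad f_\xi(\xi^*)=3.
\]
By Lemma \ref{lem_pairs}, this defines $f_\xi$ on the whole of $E$, and
\begin{equation}
\label{three}
f_\xi+f_{\xi^*}=3.
\end{equation}

\begin{proposition}
\label{additive}
Every $f_\xi$ is additive.
\end{proposition}

\begin{proof}
The sum of $f_\xi$ on a diagonal is at least $2$. If it is $2$, then either $\xi$ belongs to this diagonal or $\xi$ is adjacent to both its ends. In both cases the sum on the other diagonal is also $2$; in the second case this follows from Lemma \ref{lem_interval}. Apply the same remark to $\xi^*$. By (\ref{three}), both sums are at most $4$, and if one is $4$ then so is the other. In the remaining case, both are $3$.
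\end{proof}

\section{Description of the singularities}

\subsection{Statement of the result}

Let $\cV$ be an orbital variety and let $x=\sum_{\sigma\in\Sigma}e_\sigma\in\cV$. With the notation of section \ref{weights}, we say that the orbit $Bx$ is \emph{saturated} in $\cV$ if it is not dense in $\cV$ and if $x+\nu_\alpha\in\cV$ for every $\alpha\in E$. This is a condition on the inclusion order of the $B$-orbit closures, which is described combinatorially in \cite{GMP}.

\begin{theorem}
\label{main}
Let $\fg$ be of type $A$, $D$ or $E$, and let $\cV$ be an orbital variety in a nilpotent orbit of height two. \\
(a) The irreducible components of the singular locus of $\cV$ are the closures of the maximal saturated orbits. \\
(b) Along such an orbit, $\cV$ is formally the product of a smooth variety and of the affine cone over
\[
\PP^1\times Q^{2k-2}\ \ (k\geq2),\qquad \mathrm{Gr}(3,6),\qquad \mathbb{S}_6\quad\mbox{or}\quad E_7/P_7,
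\]
in its minimal embedding. The codimension of the orbit is respectively $2k$, $10$, $16$ or $28$. \\
(c) All these cones occur. Those which occur in type $A$ are exactly the cones over the $\PP^1\times Q^{2k-2}$.
\end{theorem}

By section \ref{orbital}, this implies the theorem of the introduction.

\begin{remark}
It follows that every component of $\cB_u$ is smooth in codimension $3$, and that the components of its singular locus have even codimension. Moreover, none of the four cones is rationally smooth, because its base does not have the Betti numbers of a projective space, and none is a complete intersection. So the smooth locus of a component of $\cB_u$ coincides with its rationally smooth locus, and with the locus where it is a local complete intersection.
\end{remark}

\begin{example}
In $\mathfrak{sl}_6$, let $e_{ij}$ be the elementary matrices, and let $\cV$ be the closure in $\cO$ of $B(e_{23}+e_{45})$. It corresponds to the singular component of \cite{Vargas}. Take $x=e_{16}+e_{25}$, so that $d=4$. The orbits of the eight elements $x+\nu_\alpha$ are obtained by replacing one of the indices $1,2,5,6$ in $x$ by $3$ or $4$. They all lie in $\cV$. Hence $Bx$ is saturated, and the singularity along it is the cone over $\PP^1\times\PP^1\times\PP^1\subset\PP^7$.
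\end{example}

\subsection{Proof of Theorem \ref{main}}

A projective variety $Z\subset\PP(W)$ is \emph{Legendrian} if its cone is Lagrangian. We use the following result (see \cite{Buczynski} and \cite{LM}).

\begin{theo}
Let $Z$ be an irreducible, nonlinear Legendrian variety which is homogeneous under its linear automorphisms. Then $Z$ is a subadjoint variety: the twisted cubic, $\PP^1\times Q^m$ with $m\geq1$, the Lagrangian Grassmannian $\mathrm{LG}(3,6)$, $\mathrm{Gr}(3,6)$, $\mathbb{S}_6$ or $E_7/P_7$. The cone over $Z$ is normal. Its ideal is generated by quadrics, and the quadrics in this ideal form a semisimple Lie algebra under the Poisson bracket.
\end{theo}

We return to the slice $Y$. By Lemma \ref{lem_graph}(a), each coordinate $z_\beta$ has an expansion on $Y$ along $W_\alpha\setminus\{0\}$:
\[z_\beta=\phi_{\alpha,\beta}\in\CC[z_\alpha^{\pm1}][[z_\eta:\eta\in N(\alpha)]].\]
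For $f:E\to\ZZ$, the \emph{$f$-degree} of a Laurent monomial $\prod z_\eta^{m_\eta}$ is $\sum m_\eta f(\eta)$. We say that $f$ is \emph{admissible at $\alpha$} if, for every $\beta$, all the monomials of $\phi_{\alpha,\beta}$ have $f$-degree at least $f(\beta)$. The theorem will be deduced from the following

\begin{lemma}
\label{key}
After an $S$-equivariant symplectic polynomial automorphism of $W$, the following hold. \\
(a) The piece of $Y^{\langle\alpha,\gamma\rangle}$ through two adjacent axes $\alpha,\gamma$ is a coordinate subspace, and $f_\alpha$ is admissible at $\alpha$. \\
(b) An additive function which is admissible at one vertex is admissible at all vertices. \\
(c) The tangent cone of $Y$ at $0$ contains the cone $Y_0$ over one of the varieties of Theorem \ref{main}(b). The cone $Y_0$ is Lagrangian and $S$-stable, and it contains each $W_\alpha$, with tangent space $W_{N[\alpha]}$ along $W_\alpha\setminus\{0\}$. \\
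(d) The tangent cone is equal to $Y_0$ as a scheme, and the formal germs of $Y$ and $Y_0$ at $0$ are isomorphic.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{main}]
(a) If $Bx$ is saturated, then $\cV$ contains the lines $x+\CC\nu_\alpha$. So $\dim T_x\cV\geq\dim Bx+2d>\dim\cV$, and $x$ is a singular point.

Conversely, let $Bx$ be dense in a component of the singular locus. Let $\alpha\in E$, and let $S_\alpha$ be the identity component of $\ker\alpha$. By Proposition \ref{slice} and Lemma \ref{lem_pairs}(b), the fixed locus $\cV^{S_\alpha}$ has dimension $\dim[\fb,x]^{S_\alpha}+1$ at $x$. This is also the dimension of $([\fg,x]\cap\fn)^{S_\alpha}$, which contains the tangent space of $(\cO\cap\fn)^{S_\alpha}$. The two fixed loci therefore coincide near $x$. By Lemma \ref{lem_weights}(d), we get $x+\CC\nu_\alpha\subset\cV$. So $Bx$ is saturated.

(b) This follows from Proposition \ref{slice} and Lemma \ref{key}.

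(c) Let $\fg$ be of type $D_{k+2}$, $E_6$, $E_7$ or $E_8$, and grade it by the coroot of the highest root. Let $\cO$ be the minimal nilpotent orbit. The lines of $\PP(\cO)$ through the point $\PP(\fg_2)$ form the subadjoint variety $Z\subset\PP(\fg_1)$, which is respectively $\PP^1\times Q^{2k-2}$, $\mathrm{Gr}(3,6)$, $\mathbb{S}_6$ or $E_7/P_7$ (see \cite{LM}). If $\widehat Z$ is its cone, then $(\fg_2\times\widehat Z)\setminus\{0\}$ is closed in $\cO\cap\fn$ and has dimension $1+\frac12\dim\fg_1=\frac12\dim\cO$. It is an orbital variety with the required singularity.

In $\mathfrak{sl}_{2k+4}$, consider the strictly block upper triangular matrices $(X_{ij})$, with blocks of sizes $2,k,2,k$, such that $X_{13}$ and $X_{24}$ are invertible. Put $M=X_{13}^{-1}X_{12}$ and $M'=X_{23}$. Such a matrix has square zero if and only if
\[X_{34}=-MX_{24},\qquad MM'=0,\qquad M'M=0.\]
The solutions $(M,M')$ in which both ranks are at most $1$ are the pairs $(a\otimes v,\,w\otimes a^\perp)$, where $a\in\CC^2$, $a^\perp=\det(a,\cdot)$, and $v,w\in\CC^k$ satisfy $v\cdot w=0$. They form the cone over $\PP^1\times Q^{2k-2}$. With the free blocks $X_{13},X_{24},X_{14}$, we get an irreducible variety of dimension $(k+2)^2$. Near $M=M'=0$, it lies in the orbit of Jordan type $(2^{k+2})$, whose dimension is $2(k+2)^2$. There it is open in an orbital variety, which has the required singularity.

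It remains to exclude the three other cones in type $A$. Fix $\alpha\in E$. As we shall see in (\ref{cubic}) below, $Y_0$ is given near $W_\alpha$ by a cubic form $F$, whose monomials $z_\beta z_\gamma z_\eta$ satisfy $\dot\beta+\dot\gamma+\dot\eta=\dot\alpha$ with $\beta,\gamma,\eta\in N(\alpha)$. In type $A$, these classes have the form $\epsilon'_b-\epsilon'_a$ (see the proof of Lemma \ref{lem_weights}), and we view them as arrows $a\to b$. No two arrows of $N[\alpha]$ are opposite. So $\dot\beta,\dot\gamma,\dot\eta$ form a path of length $3$ between the ends of $\dot\alpha$. The middle arrow determines the path, hence its variable occurs in only one monomial of $F$.

On the other hand, the lines $W_\beta$ are the weight lines of a maximal torus of the linear automorphism group of $Y_0$, because the weights of $S$ are distinct. For $\mathrm{Gr}(3,6)$, $\mathbb{S}_6$ and $E_7/P_7$, the form $F$ is then the $3\times3$ determinant, the $6\times6$ Pfaffian or Cartan's cubic, in their usual coordinates up to scaling. Each variable occurs there in $2$, $3$ or $5$ monomials.
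\end{proof}

We finally prove the four parts of Lemma \ref{key}.

\begin{proof}[Proof of Lemma \ref{key}(a)]
Consider a piece of the form (\ref{surface}), with axes $\alpha_1,\alpha_2$. Neither is adjacent to $\alpha_1+\alpha_2$, so both are adjacent to $\alpha_3=(\alpha_1+\alpha_2)^*$. We have $\alpha_1+\alpha_2+\alpha_3=\delta$, and the weights in $L=\langle\alpha_1,\alpha_2,\alpha_3\rangle$ are the $\alpha_i$ and the $\alpha_i^*$. By Lemmas \ref{lem_graph} and \ref{lem_pairs}(a), the piece of $Y^L$ through $W_{\alpha_1}$ is an $S$-stable Lagrangian graph over $W_{\{\alpha_1,\alpha_2,\alpha_3\}}$. So it is the image of this subspace under the Hamiltonian flow of $z_{\alpha_1}z_{\alpha_2}z_{\alpha_3}$ at some time. This flow is polynomial and $S$-equivariant.

Compose the inverse flows for all such triples, in any order. We get an automorphism tangent to the identity, whose quadratic part is the sum of the quadratic parts of the factors. It does not change the graph $E_Y$. The constant $c$ in (\ref{surface}) is affected only by the triple $\{\alpha,\beta,(\alpha+\beta)^*\}$, and it becomes $0$. All pieces attached to planes are now coordinate subspaces.

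Consequently $T_pY=W_{N[\alpha]}$ for $p\in W_\alpha\setminus\{0\}$. For $\beta\notin N[\alpha]$, the series $\phi_{\alpha,\beta}$ thus has order at least $2$ in the variables $z_\eta$, $\eta\in N(\alpha)$. Since $Y$ is Lagrangian, there are nonzero constants $c_\eta$ such that the form
\begin{equation}
\label{closed}
\sum_{\eta\in N[\alpha]}c_\eta\,\phi_{\alpha,\eta^*}\,dz_\eta
\end{equation}
is closed. So $\partial\phi_{\alpha,\alpha^*}/\partial z_\eta$ is proportional to $\partial\phi_{\alpha,\eta^*}/\partial z_\alpha$, and $\phi_{\alpha,\alpha^*}$ has order at least $3$. This means that $f_\alpha$ is admissible at $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(b)]
Let $f$ be additive and admissible at $\alpha$. As the graph is connected, it is enough to treat a neighbor $\gamma$ of $\alpha$. Write
\[N[\alpha]=\{\alpha,\gamma\}\sqcup C\sqcup A,\qquad N[\gamma]=\{\alpha,\gamma\}\sqcup C\sqcup A',\]
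where $C$ is the set of common neighbors. By Proposition \ref{square}, the map $\eta\mapsto\eta'=\eta+\gamma-\alpha$ is a bijection from $A$ to $A'$, and $f(\eta')=f(\eta)+f(\gamma)-f(\alpha)$.

Let $\Pi\subset Y$ be the open $S$-orbit of the plane $W_{\{\alpha,\gamma\}}$. The projections of $Y$ to $W_{N[\alpha]}$ and $W_{N[\gamma]}$ are \'etale along $\Pi$, because their \'etale loci are open, $S$-stable and meet the closure of $\Pi$. The completed ring of $Y$ along $\Pi$ therefore has the two descriptions
\[\CC[z_\alpha^{\pm1},z_\gamma^{\pm1}][[z_\eta:\eta\in C\cup A]]=\CC[z_\alpha^{\pm1},z_\gamma^{\pm1}][[z_\eta:\eta\in C\cup A']].\]
The expansions of $z_\beta$ in them are $\phi_{\alpha,\beta}$ and $\phi_{\gamma,\beta}$.

Let $\eta\in A$. By Proposition \ref{square}(a), $\eta$ is the only element of $C\cup A$ in $\langle\alpha,\gamma,\eta'\rangle$. Comparing $S$-weights, we get
\[z_{\eta'}=b_\eta\,\frac{z_\gamma z_\eta}{z_\alpha}+R_\eta,\]
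where $R_\eta$ has order at least $2$ in the variables indexed by $C\cup A$. The constant $b_\eta$ is nonzero, since the change of coordinates is invertible. By hypothesis, the monomials of $R_\eta$ have $f$-degree at least $f(\eta')$. Now solve the equations
\[z_\eta=b_\eta^{-1}\frac{z_\alpha}{z_\gamma}\,(z_{\eta'}-R_\eta)\qquad(\eta\in A)\]
by iteration. Each $z_\eta$ becomes a series in the second set of coordinates, all of whose monomials have $f$-degree at least $f(\eta)$. Substituting these series in $\phi_{\alpha,\beta}$ gives $\phi_{\gamma,\beta}$. Hence $f$ is admissible at $\gamma$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(c)]
By (a), (b) and Proposition \ref{additive}, both $f_\alpha$ and $f_{\alpha^*}$ are admissible at $\alpha$. By (\ref{three}), every monomial of $\phi_{\alpha,\beta}$ has total degree at least $1$, and those of total degree $1$ have $f_\alpha$-degree exactly $f_\alpha(\beta)$. Their sum $\phi^0_{\alpha,\beta}$ is thus a Laurent polynomial.

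The equations $z_\beta=\phi^0_{\alpha,\beta}$ define a smooth irreducible closed subvariety $Y_\alpha$ of $\{z_\alpha\neq0\}$, of dimension $d$. It is $S$-stable and contains $W_\alpha\setminus\{0\}$, with tangent space $W_{N[\alpha]}$. If a polynomial vanishes on $Y$, substitute the $\phi_{\alpha,\beta}$ in it and take the terms of lowest degree. This shows that its initial form vanishes on $Y_\alpha$. So $Y_\alpha$ lies in the tangent cone.

For $\gamma\sim\alpha$, the proof of (b) gives $\phi_{\alpha,\beta}=\phi_{\gamma,\beta}((\phi_{\alpha,\eta})_{\eta\in N[\gamma]})$. The terms of degree $1$ satisfy the same identity. Hence $Y_\alpha$ and $Y_\gamma$ have the same closure. By connectedness, all the $Y_\alpha$ have the same closure $Y_0$, and $Y_0\cap\{z_\alpha\neq0\}=Y_\alpha$.

The part of lowest degree of the form (\ref{closed}) is closed. So $Y_0$ is Lagrangian, and this part is the differential of
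\begin{equation}
\label{cubic}
F(z_\eta:\eta\in N(\alpha))/z_\alpha,
\end{equation}
where $F$ is a cubic form. The monomials $z_\beta z_\gamma z_\eta$ of $F$ satisfy $\beta+\gamma+\eta=\alpha+\delta$. Up to scaling the coordinates, the chart $z_\alpha\neq0$ of $Z=\PP(Y_0)$ is the image of
\[\CC^{d-1}\to\PP(W),\qquad q\mapsto[\,1:q:\nabla F(q):F(q)\,].\]
These $2d$ functions of $q$ are linearly independent, since $Z$ contains all the coordinate points. Their span is stable under the translations of $\CC^{d-1}$, because $F$ is cubic. So the translations act on $Z$ by linear automorphisms, transitively on the chart. This holds for every $\alpha$, and the charts cover the irreducible variety $Z$. Hence $Z$ is homogeneous. It is not linear, so it is a subadjoint variety.

Counting the $S$-fixed points, we see that the Euler characteristic of $Z$ is $\dim W$. This excludes the twisted cubic, $\mathrm{LG}(3,6)$, and $\PP^1\times Q^m$ for $m$ odd.
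\end{proof}

\begin{proof}[Proof of Lemma \ref{key}(d)]
The classes $[Y]$ and $[Y_0]$ in $H^*_S(W,\QQ)=\mathrm{Sym}(\Lambda\otimes\QQ)$ are homogeneous polynomials of degree $d$. Restricting them to a nonzero point of $W_\alpha$, we find
\[[Y]\equiv\prod_{\beta\notin N[\alpha]}\beta\equiv[Y_0]\pmod\alpha.\]
Their difference is divisible by $2d$ pairwise non-proportional linear forms, so it is zero.

The tangent cone has pure dimension $d$ and class $[Y]$. The class of any $S$-stable subvariety of $W$ is a nonempty sum of products of weights, as one sees by degenerating to a monomial ideal. It is therefore positive at $\theta$. So $Y_0$ is the only component of the tangent cone, and it has multiplicity one. Since $Y_0$ is normal, Hironaka's lemma \cite[III, Lemma 9.12]{Hartshorne}, applied to the degeneration of $Y$ to its tangent cone, shows that the tangent cone is reduced.

Let $\fm$ be the maximal ideal of $\CC[[W]]$, let $I\subset\fm^2$ be the ideal of $Y$, and let $\fk$ be the semisimple Lie algebra of quadrics vanishing on $Y_0$. By what precedes, taking quadratic parts is a surjection of Lie algebras $I\to\fk$. Its kernel $I\cap\fm^3$ is pronilpotent. Levi's theorem, applied modulo successive powers of $\fm$, lifts $\fk$ to a subalgebra $\fk'\subset I$. Both $\fk$ and $\fk'$ are Levi subalgebras of $\fk\oplus\fm^3$. By Malcev's theorem, applied in the same way, $\fk'$ is sent to $\fk$ by an automorphism $\exp\{H,\cdot\}$ of $\CC[[W]]$, with $H\in\fm^3$.

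After this automorphism, $I$ contains $\fk$, hence the whole ideal of $Y_0$. The formal germ of $Y$ is then contained in that of $Y_0$. The latter is integral, being normal, and both have dimension $d$. So they are equal.
\end{proof}

\end{document}
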